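\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sCQ}{\mathrm{\#CQ}}
\newcommand{\FPT}{\mathbf{FPT}}
\newcommand{\W}{\mathbf{W[1]}}
\newcommand{\sW}{\mathbf{\#W[1]}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{Counting Solutions to Conjunctive Queries\\ without Eliminating Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durand and Mengel proved that, for classes of hypergraphs of bounded generalized hypertree width, counting the solutions to conjunctive queries is tractable exactly when the quantified star size is bounded, unless $\FPT=\sW$. We give a simpler proof. For the upper bound we run one dynamic program, a subset construction due to Pichler and Skritek, on the given decomposition. Its tables are exponentially large in general, but a short exchange argument shows that bounded star size keeps them polynomial. No quantifier is eliminated, no second decomposition is built, and no other query evaluation algorithm is called. The lower bound is a single reduction from counting cliques. The versions of the theorem for bounded arity and for fractional hypertree width follow from the same proof.
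\end{abstract}

\section{Introduction}

A conjunctive query (CQ) is a conjunction of atoms in which some variables are existentially quantified. Deciding whether a CQ has a solution in a finite structure takes polynomial time if the hypergraph of the query is acyclic~\cite{Yan81} or, more generally, has bounded generalized hypertree width~\cite{GLS02,AGG07}. The problem $\sCQ$ of counting the solutions behaves differently. Pichler and Skritek~\cite{PS13} showed that it is $\mathbf{\#P}$-hard for acyclic queries with just one quantified variable.

Durand and Mengel identified the parameter responsible for this, first for acyclic queries~\cite{DM14} and then in general~\cite{DM13}. It is the \emph{quantified star size}, the largest number of pairwise non-adjacent free variables next to one connected set of quantified variables. Their main theorem says that, assuming $\FPT\ne\sW$, the following are equivalent for every recursively enumerable class of hypergraphs with designated free variables and of bounded generalized hypertree width:
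\begin{itemize}
\item $\sCQ$ restricted to the class can be solved in polynomial time;
\item the class has bounded quantified star size.
\end{itemize}

Their algorithm removes the quantifiers before it counts. It splits the query along the components of quantified variables and makes each piece acyclic. It then computes an edge cover of the free variables of each piece and calls Yannakakis' algorithm repeatedly to replace the piece by a new relation. Finally it builds a decomposition of the resulting quantifier free query, makes that query acyclic, and hands it to a separate counting algorithm.

Later work has extended and reorganized this argument. Greco and Scarcello~\cite{GS14} and Chen and Mengel~\cite{CM15} take cores of queries into account. Abo Khamis, Ngo and Rudra~\cite{ANR16} use variable elimination, and Bonifati et al.~\cite{B+21} and Figueira and Freire~\cite{FF25} use free-connex decompositions. These approaches give more general results or better exponents. They share with~\cite{DM13} the plan of first eliminating the quantified variables and then counting, along a decomposition or an ordering that has been adapted to the free variables.

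\subsection*{Overview of the results}

\paragraph*{Counting solutions to queries}
We show that the elimination phase, and the adapted decomposition it requires, can be left out. We go once through the given decomposition from the leaves to the root. Assignments to the free variables seen so far are grouped by their \emph{state}, the set of ways in which they can be completed on the current bag. States are combined by semijoins. This procedure is correct for every query, and it never refers to components of quantified variables or to the star size.

The whole question is how many states occur. We observe that a nonempty state depends only on the free variables in the bag and on those next to the at most $k$ quantified components that meet the bag, where $k$ is the width. For star size $\ell$ these variables are covered by $k+k^2\ell$ atoms, so there are polynomially many states. This is Lemma~\ref{lem:few}, and it takes the place of all the query transformations listed above.

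The dynamic program is in substance that of Pichler and Skritek~\cite{PS13}, whose bound for it is exponential in the size of the relations. Greco and Scarcello~\cite{GS14} refined that bound in terms of degrees in the database. What is new here, to our knowledge, is that the same program is polynomial on \emph{all} databases once width and star size are bounded. The set of variables that controls a state is the enlarged bag of the second decomposition in~\cite{DM13}. For us it occurs only in the analysis.

\paragraph*{Necessity of bounded star size}
The lower bound in~\cite{DM13} first shows that star queries are hard and then embeds stars into other queries along chosen paths. We keep its idea of counting the tuples that are not cliques, but use a single reduction in which every relation is a projection of one set of assignments. Stronger lower bounds, based on dominating sets, are due to Dell, Roth and Wellnitz~\cite{DRW19}.

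\paragraph*{Scope}
We reprove the counting results of~\cite{DM13} at full strength: Theorem~4.1, Lemma~4.3, Corollary~4.4, Theorem~5.2 and Theorem~7.5 of the arXiv version. The separate problem of computing the star size is not treated. Our proofs of the algorithmic theorem and of the lower bound rely on no outside result. For their consequences we cite standard facts on comparing widths and finding decompositions, the classification of Boolean queries of bounded arity, and a size bound for fractional covers. None of these facts involves the distinction between free and quantified variables.

\section{Preliminaries}

\paragraph*{Conjunctive queries}
An instance $\Phi=(\calA,\phi)$ of $\sCQ$ consists of a finite structure $\calA$ with domain $D$ and a conjunctive query $\phi$. We write $V$ for the set of variables of $\phi$ and $S\subseteq V$ for the set of free variables. As usual, every variable occurs in some atom. The set $\phi(\calA)$ of \emph{solutions} consists of the assignments $S\to D$ that extend to an assignment $V\to D$ satisfying all atoms. The task is to compute $|\phi(\calA)|$.

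Two assignments are \emph{compatible} if they agree wherever both are defined. For sets $P,P'$ of assignments, the \emph{semijoin} $P\ltimes P'$ is the set of members of $P$ that are compatible with some member of $P'$.

\paragraph*{Query size and parameterized complexity}
Relations are given as lists of tuples, and $N:=\|\Phi\|\ge 2$ is the size of the instance. It bounds $|D|$, $|V|$, the number of atoms and the number of tuples in each relation. A problem on a class of instances is \emph{fixed parameter tractable} if it can be solved on these instances in time $f(\|\phi\|)N^{O(1)}$ for a computable $f$. Counting the $r$-cliques of a graph, with parameter $r$, is complete for $\sW$, and deciding whether one exists is complete for $\W$; see~\cite{FG06}. In particular, $\FPT\ne\W$ implies $\FPT\ne\sW$.

\paragraph*{Hypergraph decompositions}
The hypergraph $\calH=(V,E)$ of $\phi$ has the variable sets of the atoms as its edges. All hypergraphs in this paper have every vertex in some edge. Two distinct vertices are \emph{adjacent} if an edge contains both. For $X\subseteq V$, let $\alpha(X)$ be the largest size of an \emph{independent} (pairwise non-adjacent) subset of $X$, and let $\rho(X)$ be the least number of edges whose union contains $X$. The function $\rho$ is monotone and subadditive, and $\alpha(X)\le\rho(X)$.

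\begin{definition}
A \emph{generalized hypertree decomposition} of $\calH$ of width at most $k$ is a rooted tree $\calT$ with a \emph{bag} $\chi_t\subseteq V$ for each node $t$ such that
\begin{enumerate}
\item for each vertex, the nodes whose bags contain it form a connected subtree;
\item each edge is contained in a bag;
\item $\rho(\chi_t)\le k$ for each node $t$.
\end{enumerate}
The least such $k$ is the \emph{generalized hypertree width} of $\calH$. Measuring bags by $|\chi_t|-1$ instead of $\rho(\chi_t)$ gives the \emph{treewidth}.
\end{definition}

We do not need the covers in condition~3 to be given. We take $k\ge1$ and assume that $\calT$ has at most $N$ nodes, which is achieved by contracting tree edges at which one bag contains the other.

\begin{theorem}[\cite{AGG07,GLS02}]\label{thm:find}
For each fixed $k$, given a hypergraph of generalized hypertree width at most $k$, a decomposition of width at most $3k+1$ can be computed in polynomial time.
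\end{theorem}

\paragraph*{Consistent assignments}
We work with partial solutions in the manner of Grohe and Marx~\cite{GM14}. Call $h\colon X\to D$ \emph{consistent} if, for every atom, $h$ is compatible with some assignment to the variables of that atom that satisfies it. Let $\Sol(X)$ be the set of consistent assignments on $X$. The test for an atom with edge $e$ involves only the values of $h$ on $e\cap X$. Restrictions of consistent assignments are consistent, and $\Sol(V)$ is the set of assignments satisfying all atoms.

\begin{observation}\label{obs:sol}
$|\Sol(X)|\le N^{\rho(X)}$, and $\Sol(X)$ can be listed in time $N^{\rho(X)+O(1)}$.
\end{observation}
\begin{proof}
A consistent assignment on $X$ is determined by one tuple for each of $\rho(X)$ atoms that cover $X$. To list $\Sol(X)$, add the variables of $X$ one at a time, try all values for the new variable, and keep the consistent assignments. Each intermediate list is $\Sol(X')$ for some $X'\subseteq X$, so it has at most $N^{\rho(X)}$ members.
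\end{proof}

\section{Quantified star size}

An \emph{$S$-hypergraph} is a hypergraph $\calH=(V,E)$ together with a set $S\subseteq V$. A query gives one by taking its free variables as $S$.

\begin{definition}[\cite{DM13}]
A \emph{quantified component} is a connected component $C$ of the adjacency graph on $V\setminus S$. Its \emph{boundary} $\partial C$ is the set of vertices of $S$ adjacent to a vertex of $C$. The \emph{quantified star size}, or \emph{$S$-star size}, is the maximum of $\alpha(\partial C)$ over all quantified components $C$, and is $0$ if there are none.
\end{definition}

Every edge that meets $C$ is contained in $C\cup\partial C$. The hypergraph induced on this set is what~\cite{DM13} calls an $S$-component.

Under bounded width, a set without large independent subsets has a small cover. This is the classical greedy argument for chordal graphs~\cite{Gav72}. It plays the role of the edge cover lemma of~\cite{DM14,DM13}, and essentially this form appears in~\cite{K+24}. We need only the inequality and never compute the cover.

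\begin{lemma}\label{lem:cover}
If $\calH$ has a decomposition of width at most $k$, then $\rho(Y)\le k\,\alpha(Y)$ for all $Y\subseteq V$.
\end{lemma}
\begin{proof}
We use induction on $|Y|$, the case $Y=\emptyset$ being trivial. For a vertex $y$, let $t(y)$ be the highest node whose bag contains $y$. Choose $y\in Y$ with $t(y)$ as deep as possible. If $y'\in Y$ is adjacent to $y$, both lie in some bag $\chi_u$. Then $t(y)$ is on the path from $u$ up to $t(y')$, so $y'\in\chi_{t(y)}$. Hence $Y':=Y\setminus\chi_{t(y)}$ contains neither $y$ nor a neighbour of $y$. This gives $\alpha(Y')\le\alpha(Y)-1$ and $\rho(Y)\le k+\rho(Y')\le k\,\alpha(Y)$.
\end{proof}

\section{The complexity of counting}\label{sct:count}

We first prove that bounded star size suffices for tractability and then that it is necessary.

\begin{theorem}\label{thm:main}
Given an instance $\Phi$ of size $N$ and quantified star size $\ell$, together with a generalized hypertree decomposition of width $k$, the number of solutions of $\Phi$ can be computed in time $N^{O(k^2(\ell+1))}$.
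\end{theorem}

For $B\subseteq X\subseteq V$, define the \emph{state} of an assignment $a\colon X\cap S\to D$ by
\[
\st_{X,B}(a):=\{\,h|_B \;:\; h\in\Sol(X),\ h \text{ extends } a\,\}\subseteq \Sol(B).
\]
The \emph{table} of $(X,B)$ lists each nonempty state $Q$ that occurs, together with the number $n_{X,B}(Q)$ of assignments having that state. For all other nonempty $Q$ we put $n_{X,B}(Q)=0$. An assignment $a\colon S\to D$ is a solution exactly if $\st_{V,B}(a)\ne\emptyset$. So $|\phi(\calA)|$ is the sum of the numbers in the table of $(V,B)$, for any $B$.

\begin{example}
Let $\phi=\exists y_1\dots\exists y_m\bigwedge_{i=1}^m \bigl(R(x_{i-1},y_i)\wedge R(y_i,x_i)\bigr)$, where $R$ is the edge relation of a graph. Take $X=\{x_0,y_1,x_1,\dots,y_i,x_i\}$ and $B=\{y_i,x_i\}$. A nonempty state records the value of $x_i$ and the common neighbours of the values of $x_{i-1}$ and $x_i$. The earlier free variables affect only whether the state is empty. Thus $|D|^{i+1}$ assignments produce at most $|D|^2$ nonempty states.
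\end{example}

The proof of the theorem uses two lemmas. The first says that tables are always small.

\begin{lemma}\label{lem:few}
If $B$ is a bag and $B\subseteq X\subseteq V$, the table of $(X,B)$ has at most $N^{k+k^2\ell}$ entries.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_m$ be the quantified components that meet $B$. Picking one vertex of $B$ from each gives an independent set, so $m\le\alpha(B)\le\rho(B)\le k$. Put
\[
K:=C_1\cup\dots\cup C_m,\qquad Z:=(B\cap S)\cup\partial C_1\cup\dots\cup\partial C_m .
\]
Then $K\cup Z$ contains $B$ and every edge that meets $K$. By Lemma~\ref{lem:cover} we have $\rho(\partial C_i)\le k\ell$, so $\rho(Z)\le k+k^2\ell$.

Suppose that $a$ and $a'$ have nonempty states and agree on $Z\cap X$. Let $h,h'\in\Sol(X)$ be any extensions of $a$ and $a'$, respectively. Define $g$ to be $h$ on $X\cap K$ and $h'$ on $X\setminus K$. Then $g$ agrees with $h$ on $X\cap(K\cup Z)$. Hence, for each edge $e$, it agrees on $e\cap X$ with $h$ if $e$ meets $K$, and with $h'$ otherwise. So $g$ is consistent. It extends $a'$ and satisfies $g|_B=h|_B$. This proves $\st_{X,B}(a)\subseteq\st_{X,B}(a')$, and by symmetry the two states are equal.

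A nonempty state is therefore determined by the restriction of $a$ to $Z\cap X$. This restriction is consistent, so by Observation~\ref{obs:sol} there are at most $N^{\rho(Z)}$ possibilities for it.
\end{proof}

The second lemma is the recurrence behind the algorithm of~\cite{PS13}.

\begin{lemma}\label{lem:merge}
Let $B\subseteq X\subseteq V$, $B'\subseteq X'\subseteq V$ and $Y=X\cup X'$. Suppose that $X\cap X'\subseteq B\cap B'$ and that, for each edge $e$, the set $e\cap Y$ is contained in $X$ or in $X'$. Then for every nonempty $Q$,
\[
n_{Y,B}(Q)=\sum_{P\ltimes P'=Q} n_{X,B}(P)\; n_{X',B'}(P').
\]
\end{lemma}
\begin{proof}
By the hypothesis on edges, an assignment on $Y$ is consistent if and only if its restrictions to $X$ and $X'$ are. By the other hypothesis, assignments on $X$ and on $X'$ are compatible if and only if their restrictions to $B$ and $B'$ are. So for assignments $a$ on $X\cap S$ and $a'$ on $X'\cap S$,
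\[
\st_{X,B}(a)\ltimes\st_{X',B'}(a')=\{\,g|_B : g\in\Sol(Y),\ g\text{ extends both $a$ and $a'$}\,\}.
\]
The right side is $\st_{Y,B}(a\cup a')$ if $a$ and $a'$ are compatible, and is empty otherwise. Each assignment on $Y\cap S$ equals $a\cup a'$ for exactly one compatible pair, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V_t$ be the union of the bags in the subtree rooted at $t$. We compute the tables of the pairs $(V_t,\chi_t)$ from the leaves upwards. At the root $V_t=V$, and we output the sum of the numbers in the table.

At a node $t$, start with $X=\chi_t$. The table of $(\chi_t,\chi_t)$ is obtained by listing $\Sol(\chi_t)$ and grouping its members by their values on $S$. Each group is a state with count $1$. Then take the children $u$ of $t$ in turn. Combine the tables of $(X,\chi_t)$ and $(V_u,\chi_u)$ by Lemma~\ref{lem:merge}, and replace $X$ by $X\cup V_u$. After the last child we have $X=V_t$.

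The lemma applies because, by connectedness, a vertex of $V_u$ that also occurs in a bag outside the subtree of $u$ lies in $\chi_t\cap\chi_u$. This gives $X\cap V_u\subseteq\chi_t\cap\chi_u$. It also shows that each edge $e$, being contained in a bag, satisfies $e\subseteq V_u$ or $e\cap V_u\subseteq\chi_t\subseteq X$.

There are at most $N$ combination steps. By Lemma~\ref{lem:few}, each step considers at most $N^{2(k+k^2\ell)}$ pairs of entries. For each pair it forms one semijoin of two sets of size at most $N^k$ and one product of integers bounded by $|D|^{|S|}$. Equal states are then collected by sorting. The total time is $N^{O(k^2(\ell+1))}$.
\end{proof}

The converse needs no assumption on the width.

\begin{lemma}\label{lem:hard}
Let $\calG$ be a recursively enumerable class of $S$-hypergraphs of unbounded $S$-star size. If $\sCQ$ is fixed parameter tractable on the instances with $S$-hypergraph in $\calG$, then $\FPT=\sW$.
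\end{lemma}
\begin{proof}
We count the $r$-cliques of a simple graph $(U,F)$ with $n\ge1$ vertices, where $r\ge2$. Enumerate $\calG$ until a member $(\calH,S)$ appears that has a quantified component $C$ with $r$ independent vertices $s_1,\dots,s_r\in\partial C$. The time for this, and the size of $\calH=(V,E)$, are bounded by a computable function of $r$.

A \emph{defect} is a tuple $z=(i,j,u,w)$ with $1\le i<j\le r$, $u,w\in U$ and $uw\notin F$, where $u=w$ is allowed. A tuple $x\in U^r$ \emph{has} this defect if $x_i=u$ and $x_j=w$. The tuples without defects are exactly the ordered $r$-cliques. The domain consists of $U$, the defects and a new element $0$. Let $\Gamma$ be the set of assignments on $V$ that, for some defect $z$,
\begin{itemize}
\item map every vertex of $C$ to $z$,
\item map $(s_1,\dots,s_r)$ to a tuple in $U^r$ that has the defect $z$, and
\item map all other vertices to $0$.
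\end{itemize}
Let $\phi$ have the free variables $S$ and one atom for each edge $e$, with its own relation $R_e^{\calA}:=\{h|_e : h\in\Gamma\}$. An edge contains at most one of $s_1,\dots,s_r$. So $R_e^{\calA}$ has at most $r^2n^3$ tuples, and it can be listed by running through the defects and the values allowed for that one vertex.

We claim that $\Sol(V)=\Gamma$. Clearly $\Gamma\subseteq\Sol(V)$. Conversely, any $h\in\Sol(V)$ agrees on each edge with some member of $\Gamma$. Thus $h$ is $0$ outside $C\cup\{s_1,\dots,s_r\}$. It maps the vertices of $C$ to defects and adjacent ones to the same defect, so it has a constant value $z=(i,j,u,w)$ on the connected set $C$. Each $s_p$ lies in an edge that meets $C$, and a member of $\Gamma$ that agrees with $h$ on this edge has the value $z$ on $C$. Hence $h(s_p)\in U$ for all $p$, with $h(s_i)=u$ and $h(s_j)=w$. So $h\in\Gamma$.

The solutions of $\phi$ therefore correspond bijectively to the tuples in $U^r$ that have a defect. The graph has $(n^r-|\phi(\calA)|)/r!$ cliques of size $r$, and by assumption this number can be computed in time $f(r)n^{O(1)}$ for a computable $f$.
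\end{proof}

Together the two bounds give the characterization. The decomposition methods named in it are defined in~\cite{GLS00}. All we use is that bounded width for any of them implies bounded generalized hypertree width~\cite{GLS00}.

\begin{corollary}\label{cor:main}
Assume $\FPT\ne\sW$. Let $\calG$ be a recursively enumerable class of $S$-hypergraphs that has bounded width with respect to biconnected component, cycle cutset, cycle hypercutset, hingetree, hypertree or generalized hypertree decompositions. Then $\sCQ$ on the instances with $S$-hypergraph in $\calG$ is solvable in polynomial time if and only if $\calG$ has bounded $S$-star size.
\end{corollary}
\begin{proof}
If the star size is bounded, compute a decomposition by Theorem~\ref{thm:find} and apply Theorem~\ref{thm:main}. Otherwise Lemma~\ref{lem:hard} excludes even fixed parameter tractability.
\end{proof}

\section{An optimal result for bounded arity}

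When edges have bounded size, no width bound has to be assumed. The characterization then contains the following theorem on Boolean queries as the case $S=\emptyset$. We deduce the general case from it as in~\cite{DM13}.

\begin{theorem}[\cite{GSS01,Gro07}]\label{thm:gss}
Assume $\FPT\ne\W$. If a recursively enumerable class of hypergraphs has bounded arity and unbounded treewidth, then deciding Boolean conjunctive queries with hypergraph in the class is not fixed parameter tractable.
\end{theorem}

\begin{theorem}\label{thm:arity}
Assume $\FPT\ne\W$, and let $\calG$ be a recursively enumerable class of $S$-hypergraphs of bounded arity. For $\sCQ$ on the instances with $S$-hypergraph in $\calG$, the following are equivalent:
\begin{enumerate}
\item The problem is solvable in polynomial time.
\item The problem is fixed parameter tractable.
\item Both the treewidth and the $S$-star size of $\calG$ are bounded.
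\end{enumerate}
\end{theorem}
\begin{proof}
Treewidth $c$ gives generalized hypertree width at most $c+1$, so 3 implies 1 by Theorems~\ref{thm:find} and~\ref{thm:main}. Trivially 1 implies 2.

Assume 2. The star size is bounded by Lemma~\ref{lem:hard}. Suppose that the treewidth is not, and for $w\ge1$ let $(\calH_w,S_w)$ be the first member of treewidth at least $w$ in the enumeration of $\calG$. Consider a Boolean query whose hypergraph is one of the $\calH_w$. It has at least $w$ variables, so we can find such a $w$, and an isomorphism to $\calH_w$, in time bounded by a computable function of the size of the query. Make the variables in $S_w$ free and count the solutions. The Boolean query is true exactly if the count is positive. This contradicts Theorem~\ref{thm:gss} for the class $\{\calH_w : w\ge1\}$.
\end{proof}

\section{Fractional hypertree width}

For $X\subseteq V$, let $\rho^*(X)$ be the least total weight of a function $E\to[0,1]$ under which the edges containing any given vertex of $X$ have weight at least $1$ together. Replacing $\rho$ by $\rho^*$ in the definition of decompositions gives \emph{fractional hypertree decompositions} and \emph{fractional hypertree width}. We use two known results.

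\begin{theorem}[\cite{GM14}]\label{thm:gm}
A quantifier free instance with variable set $V$ and at most $N$ tuples in each relation has at most $N^{\rho^*(V)}$ solutions.
\end{theorem}

\begin{theorem}[\cite{Mar10}]\label{thm:marx}
Given a hypergraph $\calH$ and a rational $w\ge1$, one can in time $\|\calH\|^{O(w^3)}$ either find a fractional hypertree decomposition of width $O(w^3)$ or conclude correctly that the fractional hypertree width exceeds $w$.
\end{theorem}

With these, the proof of Theorem~\ref{thm:main} carries over unchanged.

\begin{theorem}\label{thm:frac}
The solutions of an instance of size $N$, fractional hypertree width at most $k$ (with $k\ge1$) and quantified star size $\ell$ can be counted in time $N^{O(k^6(\ell+1))}$.
\end{theorem}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:marx} for $w=1,2,\dots$ until it returns a decomposition. Its width is $O(k^3)$.

The proof of Theorem~\ref{thm:main}, including its lemmas and the listing of $\Sol(X)$, uses four properties of $\rho$: it is monotone, it is subadditive, $\alpha(X)\le\rho(X)$, and $|\Sol(X)|\le N^{\rho(X)}$. The first two are immediate for $\rho^*$. The third holds because an edge contains at most one vertex of an independent set. The fourth is Theorem~\ref{thm:gm}, applied to the instance obtained by projecting every atom onto its variables in $X$. So Theorem~\ref{thm:main} holds for fractional decompositions, and we apply it with width $O(k^3)$.
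\end{proof}

\section{Conclusion}

The tractable cases found by Durand and Mengel need no algorithm of their own. The subset construction counts the solutions of every conjunctive query, and bounded width and star size limit the number of subsets it meets. Lemma~\ref{lem:hard} shows that, among recursively enumerable classes of $S$-hypergraphs of bounded width, no other algorithm is polynomial on further classes unless $\FPT=\sW$.

Lemma~\ref{lem:few} is a worst case bound, while the algorithm pays only for the states that actually occur. It would be interesting to know which conditions on the database, beyond those of~\cite{GS14}, keep their number small when the star size is large.

\end{document}
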